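\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Free symmetric and unitary pairs]{A short construction of free symmetric
and unitary pairs in the Heisenberg division ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be the division ring of quotients of the group algebra of the Heisenberg
group over a field of characteristic different from $2$. We give a short,
self-contained proof that, for every involution induced from the group, $D$
contains a free pair of symmetric elements and a free pair of unitary elements.
The pairs are explicit, and all of them are shown to be free by one leading-term
argument for $2\times2$ matrices.
\end{abstract}

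\maketitle

\section{Introduction}

An \emph{involution} of a group or ring is an anti-automorphism $*$ whose square
is the identity. An element $z$ is \emph{symmetric}, \emph{skew} or
\emph{unitary} if $z^*=z$, $z^*=-z$ or $z^*=z^{-1}$, respectively. Two units form
a \emph{free pair} if they freely generate a free group. Write
$[g,h]=g^{-1}h^{-1}gh$, and let
\[
\Gamma=\langle a,b : [[a,b],a]=[[a,b],b]=1\rangle
\]
be the Heisenberg group. For a field $k$, an involution of $\Gamma$ extends
$k$-linearly to the Ore domain $k\Gamma$, and then to its division ring of
quotients.

\begin{theorem}\label{main}
Let $k$ be a field of characteristic different from $2$, let $D$ be the division
ring of quotients of $k\Gamma$, and let $*$ be induced by any involution of
$\Gamma$. Then $D$ contains a free symmetric pair and a free unitary pair.
\end{theorem}

\subsection*{Previous results}
The main theorem of Ferreira and Gon\c{c}alves \cite[Theorem~1.1]{FG} gives both
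kinds of pair when $*$ acts nontrivially on $\Gamma$ modulo its center, and one
of the two kinds otherwise. It is thus contained in Theorem~\ref{main}. Their
proof classifies the involutions of $\Gamma$, specializes $D$ to a quaternion
algebra, and treats each class separately, with subcases according to parity.
Gon\c{c}alves \cite[Theorem~2]{G} proved Theorem~\ref{main} in full.

The simplest earlier proof we know is due to Ferreira, Gon\c{c}alves and
S\'anchez \cite[\S2]{FGS}, who also extend the result to all nonabelian
torsion-free nilpotent groups. They reduce to three involutions and use a
localization lemma to specialize to quaternion and symbol algebras. For freeness
they use a theorem of Gon\c{c}alves, Mandel and Shirvani \cite{GMS}, valuation
criteria applied at primes of rings of integers of function fields, and the
matrix computations of \cite{FG}.

\subsection*{What is new}
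Our contribution is the proof. Its main point is the following. Suppose that
$xy=qyx$, that $x^*=x$ and that $y^*\in\{y,-y,y^{-1}\}$. Then the skew element
$xy-(xy)^*$ satisfies \emph{the same commutation relation with $y$} as $x$ does.
We make this change of variables before specializing. As a result, one elementary
lemma on $q$-commuting elements gives both kinds of pair for every involution.

The proof uses no classification of involutions, no localization at a prime
ideal, no rings of integers or symbol algebras, and no quoted criterion for
freeness. It needs two textbook facts about a field $K$ (see \cite{C}).
\begin{itemize}
\item A skew polynomial ring $K[x][y;\sigma]$, with $\sigma$ an automorphism, is
an Ore domain. Hence any two division rings generated by it are canonically
isomorphic.
\item Skew Laurent series over a field, twisted by an automorphism, form a
division ring.
\end{itemize}

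Several ingredients have precedents. Sending the commutator to $-1$, and using
$1+z+z^*$ and Cayley transforms of skew elements, are as in \cite{FG}.
Lemma~\ref{matrices} is a variant of \cite[Theorem~2]{GMS}, and its proof is a
leading-term form of the ping-pong argument. The conclusion of Step~1 below is
\cite[Lemma~2.3]{FGS}; here it follows from a closed formula.

Sections~\ref{free} and~\ref{proof} contain the whole proof of
Theorem~\ref{main}. Section~\ref{general} is a supplement that extends it to
arbitrary division rings.

\section{Free pairs from $q$-commuting elements}\label{free}

Let $k$ be a field of characteristic different from $2$. Call a nonzero rational
function $f\in k(T)$ \emph{admissible} if $f(T)/f(-T)$ is not constant. We shall
use the functions
\begin{equation}\label{list}
1+h\quad\text{and}\quad\frac{1+h}{1-h},
\qquad\text{where } h\in\{2T,\ T+T^{-1},\ T-T^{-1}\}.
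\end{equation}
Since $h$ is odd, their ratios $f(T)/f(-T)$ are the nonconstant function
$(1+h)/(1-h)$ and its square. So they are admissible.

Let $s,t$ be commuting indeterminates, and put
\[
P=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
Q=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\text{so that } PQ=-QP.
\]

\begin{lemma}\label{matrices}
If $f,g$ are admissible, then $f(sP)$ and $g(tQ)$ form a free pair in
$\GL_2(k(s,t))$.
\end{lemma}

\begin{proof}
The matrices $E_\pm=(I\pm P)/2$ and $F_\pm=(I\pm Q)/2$ are idempotents of rank
one. The images and kernels of $E_\pm$ are the coordinate axes, and those of
$F_\pm$ are the lines spanned by $(1,1)$ and $(1,-1)$. Thus no $E$ kills the
image of an $F$, and no $F$ kills the image of an $E$. Hence every nonempty
product whose factors alternate between $\{E_+,E_-\}$ and $\{F_+,F_-\}$ has rank
one.

We have $f(sP)=f(s)E_++f(-s)E_-$, and similarly for $g(tQ)$. Up to nonzero
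scalars, our two matrices are therefore
\[
U=\alpha E_++E_-,\qquad V=\beta F_++F_-,\qquad\text{where }
\alpha=\frac{f(s)}{f(-s)},\quad \beta=\frac{g(t)}{g(-t)}.
\]
Let $W$ be a nonempty product of nonzero powers of $U$ and of $V$, taken
alternately. It suffices to show that $W$ is not a scalar matrix.

The elements $\alpha\in k(s)\setminus k$ and $\beta\in k(t)\setminus k$ are
algebraically independent over $k$. So we may regard
\[
U^n=\alpha^nE_++E_-,\qquad V^n=\beta^nF_++F_-\qquad(n\in\Z)
\]
and $W$ as Laurent polynomials in $\alpha,\beta$ with coefficients in $M_2(k)$.
For $n\neq0$, the power $U^n$ has a unique term of highest total degree. Its
coefficient is $E_+$ if $n>0$ and $E_-$ if $n<0$. The same holds for $V^n$ with
$F_\pm$. Multiplying these top terms, we see that one coefficient of $W$ is an
alternating product of $E$'s and $F$'s. This coefficient has rank one, so it is
not scalar. Hence $W$ is not scalar.
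\end{proof}

Call two nonzero elements $x,y$ of a division $k$-algebra a \emph{Heisenberg
pair} if $xy=qyx$, where $q$ commutes with $x$ and $y$ and is transcendental over
$k$. Interchanging $x$ and $y$ gives a Heisenberg pair with $q^{-1}$ in place of
$q$.

\begin{lemma}\label{lift}
If $x,y$ is a Heisenberg pair and $f,g$ are admissible, then $f(x),g(y)$ is a
free pair.
\end{lemma}

\begin{proof}
Put $K=k(q)$. Conjugation by $x$ and conjugation by $y$ are left $K$-linear maps,
and they multiply $x^iy^j$ by $q^j$ and by $q^{-i}$, respectively. These pairs of
eigenvalues are distinct for distinct $(i,j)$, so the monomials $x^iy^j$ are
linearly independent over $K$. In particular, $f(x)$ and $g(y)$ are defined and
nonzero. Moreover, $K,x,y$ generate the skew polynomial ring $K[x][y;\sigma]$,
where $\sigma$ fixes $K$ and $\sigma(x)=yxy^{-1}=q^{-1}x$. By the two facts
recalled in the introduction, we may compute in the skew Laurent series ring
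$K((x))((y;\sigma))$.

The series with all coefficients in $k[q,q^{-1}]$ form a subring $B$. It contains
the fields $k((x))$ and $k((y))$, so $f(x)$ and $g(y)$ are units of $B$. Define
\[
\varphi\colon B\to M_2\bigl(k((s))((t))\bigr),\qquad
\sum c_{ij}(q)\,x^iy^j\longmapsto\sum c_{ij}(-1)\,(sP)^i(tQ)^j .
\]
Multiplication in $B$ is given by $x^iy^j\cdot x^my^n=q^{-jm}x^{i+m}y^{j+n}$, and
each coefficient of a product is a finite sum. The matrices $sP,tQ$ obey the same
rule with $q=-1$. So $\varphi$ is a $k$-algebra homomorphism. It sends
$f(x),g(y)$ to $f(sP),g(tQ)$, which satisfy no nontrivial group relation by
Lemma~\ref{matrices}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

\subsection*{Step 1: a Heisenberg pair with $x^*=x^{\pm1}$ and $y^*=y^{\pm1}$}
For $u,v\in\Gamma$, the elements $uv$ and $vu$ differ by a central factor. Hence
they commute, that is, $uv^2u=vu^2v$. For $g\in\Gamma$ put
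\[
g_+=g\,(g^*)^{2}g,\qquad g_-=g\,(g^*)^{-2}g .
\]
The identity with $u=g$ and $v=(g^*)^{\pm1}$ gives $(g_+)^*=g_+$ and
$(g_-)^*=(g_-)^{-1}$. Modulo the center we have $g_+g_-\equiv g^4$. Commutators
in $\Gamma$ are central, hence multiplicative in each variable. Therefore
\[
\prod_{\varepsilon,\delta\in\{+,-\}}[a_\varepsilon,b_\delta]
=[a^4,b^4]=[a,b]^{16}\neq1 .
\]
Choose $x\in\{a_+,a_-\}$ and $y\in\{b_+,b_-\}$ with $q=[x,y]\neq1$. Then $q$ is
central and $xy=qyx$. The powers of $q$ are distinct elements of the basis
$\Gamma$ of $k\Gamma$, so $q$ is transcendental over $k$. Thus $x,y$ is a
Heisenberg pair, and each member is symmetric or unitary.

\subsection*{Step 2: the symmetric pair}
The elements
\[
1+x+x^*,\qquad 1+y+y^*
\]
are symmetric. They have the form $f(x),g(y)$, where each of $f,g$ is $1+2T$ or
$1+T+T^{-1}$. They form a free pair by Lemma~\ref{lift}.

\subsection*{Step 3: the unitary pair}
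Suppose that $x,y$ is any Heisenberg pair with $x^*=x$ and
$y^*\in\{y,-y,y^{-1}\}$. Consider the skew element
\[
x'=xy-(xy)^*=(qy-y^*)\,x .
\]
It is nonzero. Indeed, $qy=y^*$ would give $q=\pm1$ or $y^2=q^{-1}$, and in the
latter case $y^2$ would commute with $x$, forcing $q^2=1$ again. The factor
$qy-y^*$ commutes with $q$ and $y$. Hence $x'$ commutes with $q$, and
$x'y=qyx'$. So $x',y$ is again a Heisenberg pair.

Start with the pair from Step~1. If its first member is symmetric, replace it in
this way. Then, if the second member is symmetric, replace it likewise, with the
roles of the two members interchanged. We obtain a Heisenberg pair $X,Y$ in which
each member is skew or unitary.

If $r$ is skew, then $c=(1+r)(1-r)^{-1}$ satisfies
$c^*=(1+r)^{-1}(1-r)=c^{-1}$. So the elements
\[
(1+X-X^*)(1-X+X^*)^{-1},\qquad (1+Y-Y^*)(1-Y+Y^*)^{-1}
\]
are unitary. They have the form $f(X),g(Y)$, where each of $f,g$ is
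$(1+h)/(1-h)$ with $h=2T$ or $h=T-T^{-1}$. They form a free pair by
Lemma~\ref{lift}. This proves Theorem~\ref{main}. \qed

\begin{remark}
If $x^*=x$ and $y^*=y$, Step~3 gives $X=xy-yx$ and $Y=xy^2-y^2x$. In this case
the method of \cite{FG} gives no unitary pair, because the quaternion algebra
with involution to which $D$ is specialized there has none. That specialization
sends $Y=(q^2-1)y^2x$ to zero. We avoid the obstruction because
Lemma~\ref{lift} builds its map $\varphi$ from $X,Y$ and not from $x,y$.
\end{remark}

\section{Supplement: arbitrary division rings}\label{general}

The same construction proves the following statement. It contains the result on
nilpotent group algebras in \cite[Theorem~1.3]{FGS}. It also covers division
rings in which the group elements are linearly dependent, which
\cite[Remark~4.1]{FG} describes as beyond the technique of that paper. For
involutions fixing the center, the symmetric half follows from
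\cite[Theorem~1.4]{FGS}. The device of passing to a power of $x$ when $q$ is
algebraic is due to Gon\c{c}alves and Passman \cite{GP}.

\begin{theorem}
Let $D$ be a division ring of characteristic different from $2$ with an
involution $*$. Suppose that $D^\times$ has a nonabelian torsion-free nilpotent
subgroup $G$ with $G^*=G$. Then $D$ contains a free symmetric pair and a free
unitary pair.
\end{theorem}

\begin{proof}
We first reduce to class $2$. Let $\gamma_i$ denote the terms of the lower
central series, and suppose that $G$ has class $c\geq3$. Choose $g\in G$ and
$w\in\gamma_{c-1}(G)\subseteq G'$ with $[g,w]\neq1$. This commutator is central
in $G$, so $[g^2,w]=[g,w]^2\neq1$. Since $g^2=(gg^*)\bigl((g^*)^{-1}g\bigr)$, one
of these two factors, say $e$, does not commute with $w$. We have
$e^*\equiv e^{\pm1}$ modulo $G'$. So $H=\langle e\rangle G'$ is nonabelian and
$*$-invariant. Also $H'\subseteq\gamma_3(G)$, so
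$\gamma_c(H)\subseteq\gamma_{c+1}(G)=1$. By induction we may assume that $G$ has
class $2$.

Apply the formulas of Step~1 to two noncommuting elements $a,b\in G$. We get
$x,y\in G$, each symmetric or unitary, such that $q=[x,y]$ is central in $G$ and
has infinite order. Let $k$ be the prime field of $D$. If $q$ is transcendental
over $k$, Steps~2 and~3 finish the proof. This is always the case when $D$ is the
division ring of quotients of a group algebra of $G$.

Otherwise $k=\Q$, and $q$ is an algebraic number that is not a root of unity. For
this case only, we use the Siegel--Mahler theorem (see \cite{L}): in a finitely
generated subring of a number field, the equation $u+v=1$ has only finitely many
solutions in units. Since $(1+q^m)+(-q^m)=1$, some $1+q^m$ with $m\geq1$ lies in
a maximal ideal of $\Z[1/2,q,q^{-1}]$. The residue field $\kappa$ has
characteristic different from $2$. Replace $x$ by $x^m$, and so $q$ by $q^m$. We
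then have a ring homomorphism $\Z[q,q^{-1}]\to\kappa$ with $q\mapsto-1$.

The construction of $X,Y$ in Step~3 and the first paragraph of the proof of
Lemma~\ref{lift} need only that $q$ has infinite order. In the second paragraph
of that proof, let $B$ consist of the series with coefficients in $\Z[q,q^{-1}]$,
and define $\varphi\colon B\to M_2\bigl(\kappa((s))((t))\bigr)$ using the
homomorphism just found. For $h$ as in \eqref{list}, the Laurent polynomials
$1\pm h$ have lowest coefficient $\pm1$, so they are units of $\Z((T))$. Hence,
for $f,g$ in \eqref{list}, the elements $f(x),g(y)$ are units of $B$. Their
images under $\varphi$ form a free pair by Lemma~\ref{matrices} over $\kappa$.
The same holds for $X,Y$, since $XY=qYX$. These are the only instances of
Lemma~\ref{lift} used in Steps~2 and~3.
\end{proof}

\end{document}
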